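\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Exam}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ord}{\mathrm{ord}}

\begin{document}

\begin{center}
{\bf A short proof of Namikawa's characterization of toric hyperk\"{a}hler varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.4cm}

\begin{abstract}
Suppose that an $n$-dimensional torus acts on a $2n$-dimensional conical symplectic variety $X$, and that the action is effective, Hamiltonian and commutes with the conical $\C^*$-action. Namikawa showed that, if $X$ has a projective symplectic resolution, then $X$ is analytically isomorphic to a toric hyperk\"{a}hler variety $Y(A,0)$ with $A$ unimodular. We give an elementary proof, in which the coordinate ring of $X$ is read off from the divisors stable under the torus. The resulting isomorphism is algebraic, and the resolution is needed only for the unimodularity.
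\end{abstract}

\begin{center}
{\bf Introduction}.
\end{center}

By a theorem of Delzant \cite{Del}, a compact symplectic manifold is toric as soon as it carries an effective Hamiltonian action of a compact torus of half its dimension. Namikawa \cite{Na1} established the counterpart of this theorem for conical symplectic varieties. The purpose of this article is to give a short proof of his result.

Let $X = \mathrm{Spec}\, R$ be a conical symplectic variety of dimension $2n > 0$ (cf. \cite{Be}, \cite{Na1}). We use only the following part of the definition. The variety $X$ is normal, it has a $\C^*$-action for which $R = \oplus_{i \ge 0} R_i$ and $R_0 = \C$, and $X_{reg}$ has a symplectic form $\omega$ which is homogeneous of some degree $l$. The unique $\C^*$-fixed point is written $0_X$.

Let $T$ be an algebraic torus of dimension $n$ with Lie algebra $\ft$, character lattice $M \subset \ft^*$ and cocharacter lattice $M^{\vee} \subset \ft$. An action of $T$ preserving $\omega$ is {\em Hamiltonian} if there is a $T$-invariant morphism $\mu: X \to \ft^*$, the {\em moment map}, such that
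\begin{equation}\label{moment}
d(\mu^*a) = \omega(\,\cdot\,, \zeta_a) \qquad (a \in \ft).
\end{equation}
Here $a$ is viewed as a linear function on $\ft^*$, and $\zeta_a$ is the vector field generated by $a$. We normalize $\mu$ by $\mu(0_X) = 0$.

The models are constructed as follows. Take primitive vectors $b_1, ..., b_N \in M^{\vee}$ which span $\ft$; repetitions are allowed. The injection
$$B: M \to \Z^N, \qquad \lambda \mapsto (\langle b_1, \lambda \rangle, ..., \langle b_N, \lambda \rangle)$$
is dual to a surjection $(\C^*)^N \to T$, whose kernel we call $G$. Let $(\C^*)^N$ act on $(\C^{2N}, \sum dw_i \wedge dz_i)$ by $(z_i, w_i) \mapsto (t_iz_i, t_i^{-1}w_i)$. The zero fiber of the moment map of $G$ is
$$\Lambda := \{(z,w) \in \C^{2N} \: \vert \: (z_1w_1, ..., z_Nw_N) \in B(\ft^*)\},$$
and we put $Y_B := \mathrm{Spec}\, \C[\Lambda]^G$. The restriction of $\sum dw_i \wedge dz_i$ to $\Lambda$ descends to the symplectic form $\omega_{Y_B}$. The torus $T$ acts on $Y_B$ with the moment map $\bar{\mu}$ given by $\bar{\mu}^*b_i = z_iw_i$. The scalar action on $\C^{2N}$ induces the {\em standard} conical action, whose center $0_{Y_B}$ is the image of the origin. If $\mathrm{Coker}(B)$ is torsion free, then $G$ is a torus and there is an exact sequence
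\begin{equation}\label{exact}
0 \to M \stackrel{B}\to \Z^N \stackrel{A}\to \Z^{N-n} \to 0.
\end{equation}
In this case $Y_B$ is the {\em toric hyperk\"{a}hler variety} $Y(A,0)$ (\cite{BD}, \cite{HS}); it is $\C^{2n}$ when $N = n$. An integer matrix of full rank is {\em unimodular} if all its maximal minors are $0$ or $\pm 1$.

We prove the following form of [\cite{Na1}, Theorem 5.8]. \vspace{0.2cm}

{\bf Theorem \ref{main}.} {\em Let an $n$-dimensional algebraic torus $T$ act on a $2n$-dimensional conical symplectic variety $(X, \omega)$. Suppose that the action is effective, Hamiltonian and commutes with the conical $\C^*$-action, and that $X$ has a projective symplectic resolution. Then there are a unimodular matrix $A$ and a $T$-equivariant algebraic isomorphism
$$\varphi: (X, \omega) \to (Y(A,0), \omega_{Y(A,0)})$$
such that $\bar{\mu} \circ \varphi = \mu$ and $\varphi(0_X) = 0_{Y(A,0)}$.} \vspace{0.2cm}

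The proof in \cite{Na1} builds on Losev's classification \cite{Lo} in the smooth case. It finds analytic normal forms of $\mu$ along the symplectic leaves of codimension $2$, extends them to a Poisson deformation of $X$, and glues them by a cohomology vanishing. This yields an analytic $\varphi$. Two later papers take that theorem as their starting point. In \cite{Na2} Namikawa makes $\varphi$ algebraic and, after a change of the conical action, $\C^*$-equivariant when $l = 2$. Xu and Zhuang \cite{XZ} obtain an algebraic isomorphism from a general result on formally isomorphic conical symplectic singularities. It is reported in \cite{Na2} that Hubbard has announced a proof of the equivariant statement by means of Cox rings; we have not seen that argument.

Our proof uses no normal forms, symplectic leaves, deformations or sheaf cohomology, and quotes only textbook algebraic geometry. Let us describe it. The fixed locus of a subtorus cannot contain a divisor, so $\mu$ is a submersion in codimension $1$ (\S 1). Together with Euler's identity, this gives $R^T = \C[\ft^*]$. We then find rational eigenfunctions $\theta_1, ..., \theta_n$ of $T$ such that
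$$\omega = \sum da_j \wedge \frac{d\theta_j}{\theta_j},$$
where the $a_j$ are the components of $\mu$. The reason is that the difference of the two sides is a polynomial $2$-form on $\ft^*$ of degree $l$, while $da_j \wedge da_k$ already has degree $2l$. This observation replaces the gluing in \cite{Na1}. Since $\omega$ has no poles, the zeros and poles of the $\theta_j$ lie over rational hyperplanes $\{b_i = 0\}$, and normality identifies $R$ with $\C[Y_B]$ (\S 2). Finally, for any $n$ independent vectors among the $b_i$, we use an ample divisor to find a $T$-fixed point of the resolution whose tangent weights are dual to them. Hence $B$ is unimodular (\S 3).

As \S 2 does not use a resolution, it also proves the affine case, over $\C$, of the conjecture of Arbo and Proudfoot [\cite{AP}, Conjecture 5.8]; see Remark \ref{grading}.

Several ingredients come from earlier work. The description of a normal $T$-variety by the orders of eigenfunctions along stable divisors is that of Altmann and Hausen \cite{AH}; the segments in the proof of Proposition \ref{ring} are the coefficients of a polyhedral divisor. Formula (\ref{R}) is the known presentation of $\C[Y_B]$ as an abelian Coulomb branch [\cite{BFN}, \S 4]. The equality $R^T = \C[\ft^*]$ is [\cite{Na1}, Corollary 3.2] when $X$ has a projective symplectic resolution. Our choice of one divisor over each hypersurface of $\ft^*$ is a birational substitute for the open principal $T$-bundle of [\cite{Lo}, Lemma 2.6], which is also used in \cite{Na1} and \cite{Na2}. The open set in Lemma \ref{chart} is modeled on the chart attached to a vertex of a hyperplane arrangement, or to a maximal tile, in \cite{BD} and \cite{AP}.
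\vspace{0.3cm}

\section{}
In this section $Z$ is a normal variety of dimension $2n$ with a symplectic form $\omega$ on $Z_{reg}$ and an effective Hamiltonian $T$-action with moment map $\mu$. We study $\mu$ along the divisors of $Z$. The results will be applied both to $X$ and to its resolution.

We recall that a torus acting effectively on a variety acts faithfully on the tangent space at any fixed point $x$. Indeed, the kernel of this representation is diagonalizable, so it acts trivially on every $\mathcal{O}_x/\fm_x^k$, and hence on $\mathcal{O}_x$.

\begin{Lem}\label{submersion}
Let $Z^0 \subset Z_{reg}$ be the open set where $\mu$ is a submersion. Then $\mathrm{Codim}_Z(Z - Z^0) \ge 2$. For $x \in Z^0$, the orbit $T \cdot x$ has dimension $n$ and its tangent space at $x$ is $\mathrm{Ker}(d\mu_x)$.
\end{Lem}

{\em Proof}. By (\ref{moment}), a smooth point $x$ lies in $Z^0$ if and only if $\zeta_a(x) \ne 0$ for all $a \ne 0$, that is, if and only if its stabilizer is finite. In that case the tangent space of the orbit is contained in $\mathrm{Ker}(d\mu_x)$, and both have dimension $n$.

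Suppose that $Z - Z^0$ contains a prime divisor $D$. By normality $D$ meets $Z_{reg}$, and each point of $D \cap Z_{reg}$ is fixed by a $1$-dimensional subtorus. There are only countably many subtori, so one of them, say $H$, fixes $D$ pointwise. Let $x \in D$ be a smooth point of both $D$ and $Z$. The action of $H$ on $T_xZ$ is diagonalizable, is trivial on the hyperplane $T_xD$, and has determinant $1$ because it preserves $\omega$. So it is trivial, which contradicts effectiveness. $\square$ \vspace{0.2cm}

Put $S := \C[\ft^*]$ and let $K$ be its fraction field. Since $\mu$ is dominant, we regard $S$ and $K$ as subrings of $\C(Z)$. In particular, elements of $\ft$ are functions on $Z$. By a {\em prime} we mean an irreducible polynomial $p \in S$, taken up to a scalar.

\begin{Lem}\label{over}
Let $D \subset Z$ be a $T$-stable prime divisor. Then $\mu(D)$ is dense in $\{p = 0\}$ for some prime $p$, and $\ord_D(g) = \ord_p(g)$ for all nonzero $g \in K$.
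\end{Lem}

{\em Proof}. By Lemma \ref{submersion}, $D$ meets $Z^0$. The nonempty fibers of $\mu\vert_{D \cap Z^0}$ contain $n$-dimensional orbits and lie in fibers of $\mu\vert_{Z^0}$, so they have dimension $n$. Thus $\mu(D)$ has dimension $n-1$. Since $\mu\vert_{Z^0}$ is smooth, it pulls back the reduced divisor $\{p = 0\}$ to a reduced divisor, and so $\ord_D(p) = 1$. No other prime vanishes on $D$. $\square$ \vspace{0.2cm}

We then say that $D$ is a {\em divisor over} $p$. As $T$ is connected, the divisors over $p$ are exactly the irreducible components of the zero set of $p$ in $Z$.

Fix a basis $a_1, ..., a_n$ of $M^{\vee}$, and let $e_1, ..., e_n$ be the dual basis of $M$.

\begin{Lem}\label{residue}
Assume that $\omega = \sum_j da_j \wedge d\theta_j/\theta_j$ with nonzero $\theta_j \in \C(Z)$. For a prime divisor $D \subset Z$, put
$$v_D := \sum_j \ord_D(\theta_j)\, a_j \in M^{\vee}.$$
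If $D$ is a divisor over a homogeneous prime $p$, then $v_D \in \C p$.
\end{Lem}

{\em Proof}. Let $s$ be a local equation of $D$ at a general point, and write $\theta_j = u_js^{\ord_D(\theta_j)}$ with units $u_j$. Then
$$dv_D \wedge \frac{ds}{s} = \omega - \sum_j da_j \wedge \frac{du_j}{u_j}$$
is regular. Hence $dv_D \wedge ds$ vanishes along $D$, which means that the function $v_D$ is constant on $D$. The linear form $v_D$ is therefore constant on the cone $\{p = 0\} \subset \ft^*$. So it vanishes there, and $p$ divides $v_D$. $\square$

\section{}
Let $(X, \omega)$ be a conical symplectic variety of dimension $2n$, with an effective Hamiltonian $T$-action commuting with the $\C^*$-action. No resolution is assumed in this section. We compute in turn the $T$-invariant functions, the form $\omega$ and the ring $R$, and conclude in Theorem \ref{general} that $X \cong Y_B$.

A function $f$ has {\em weight} $\lambda \in M$ if $f(t \cdot x) = \lambda(t)f(x)$. The words {\em degree} and {\em homogeneous} refer to the $\C^*$-action. For $a \in \ft$, the vector field $\zeta_a$ is $\C^*$-invariant, so $da$ has degree $l$ by (\ref{moment}). Since $a(0_X) = 0$, the function $a$ itself has degree $l$. It is nonconstant when $a \ne 0$, so $l > 0$. In particular, a prime divisor stable under $T \times \C^*$ lies over a homogeneous prime.

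\begin{Prop}\label{invariants}
We have $R^T = S$ and $\C(X)^T = K$.
\end{Prop}

{\em Proof}. Let $f \in R^T$ be homogeneous of degree $m$. We show that $f \in S$ by induction on $m$, the case $m \le 0$ being clear. By Lemma \ref{submersion}, $df$ vanishes on $\mathrm{Ker}(d\mu)$ over $X^0$. Hence $df = \sum f_j\, da_j$ with uniquely determined regular functions $f_j$ on $X^0$. They extend to $X$, because $X$ is normal and $X - X^0$ has codimension $\ge 2$. By uniqueness they are $T$-invariant and of degree $m - l$, so they lie in $S$. Contracting with the vector field that generates the $\C^*$-action, we get
$$m f = l \sum f_j a_j \in S.$$

The poles of $h \in \C(X)^T$ are $T$-stable. By Lemma \ref{over} there is a nonzero $q \in S$ such that $qh$ has no poles. Then $qh \in R^T = S$. $\square$ \vspace{0.2cm}

The units of $R$ are constants, so there is at least one divisor of $X$ over each prime $p$. We choose one and call it $D_p$.

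\begin{Prop}\label{coordinates}
There are nonzero homogeneous rational functions $\theta_1, ..., \theta_n$ on $X$, of weights $e_1, ..., e_n$, such that $\ord_{D_p}(\theta_j) = 0$ for all $p$ and $j$. They satisfy
\begin{equation}\label{omega}
\omega = \sum_j da_j \wedge \frac{d\theta_j}{\theta_j}.
\end{equation}
\end{Prop}

{\em Proof}. The ring $R$ is spanned by homogeneous weight vectors, and their weights generate $M$ since the action is effective. So there is a nonzero homogeneous rational function $h_j$ of weight $e_j$. Its zeros and poles are stable under $T \times \C^*$, and hence lie over homogeneous primes. Therefore
$$\theta_j := h_j \prod_p p^{-\ord_{D_p}(h_j)}$$
is homogeneous. It has order $0$ along every $D_p$ by Lemma \ref{over}.

For $\lambda \in M$, write $\theta^{\lambda} := \prod_j \theta_j^{\langle a_j, \lambda \rangle}$. By Proposition \ref{invariants}, the space of rational functions of weight $\lambda$ is $K\theta^{\lambda}$. Thus the $2n$ functions $a_j$, $\theta_j$ generate $\C(X)$, and the forms $da_j$, $d\theta_j/\theta_j$ are a basis of the rational $1$-forms. Put
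$$\beta := \omega - \sum_j da_j \wedge \frac{d\theta_j}{\theta_j}.$$
We have $\zeta_{a_j}(a_k) = 0$ and $\zeta_{a_j}(\theta_k) = \delta_{jk}\theta_k$, so (\ref{moment}) gives $\beta(\,\cdot\,, \zeta_{a_j}) = 0$ for all $j$. Hence
$$\beta = \sum_{j < k} g_{jk}\, da_j \wedge da_k,$$
and $g_{jk} \in K$ because $\beta$ is $T$-invariant. At a general point of $D_p$ the form $\beta$ is regular, and the $da_j$ are linearly independent by Lemma \ref{submersion}. So $g_{jk}$ has no pole along any $D_p$, and $g_{jk} \in S$ by Lemma \ref{over}. But $g_{jk}$ is homogeneous of degree $l - 2l < 0$. Therefore $\beta = 0$. $\square$ \vspace{0.2cm}

With these $\theta_j$ we define $v_D$ as in Lemma \ref{residue}. Then $v_{D_p} = 0$, and for any divisor $D$ over $p$ we have
\begin{equation}\label{order}
\ord_D(g\theta^{\lambda}) = \ord_p(g) + \langle v_D, \lambda \rangle \qquad (0 \ne g \in K, \: \lambda \in M).
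\end{equation}
For an integer $u$, we put $u^+ := \max(u, 0)$ and $u^- := \max(-u, 0)$.

\begin{Prop}\label{ring}
There are primitive vectors $b_1, ..., b_N \in M^{\vee}$ spanning $\ft$ such that
\begin{equation}\label{R}
R = \bigoplus_{\lambda \in M} S \cdot \Big( \prod_{1 \le i \le N} b_i^{\langle b_i, \lambda \rangle^-} \Big) \theta^{\lambda}.
\end{equation}
For each $i$, the vector $v_D$ takes at least two values as $D$ runs through the divisors over $b_i$.
\end{Prop}

{\em Proof}. A divisor $D$ with $v_D \ne 0$ is a zero or a pole of some $\theta_j$. There are finitely many such $D$, and each lies over a homogeneous prime. By Lemma \ref{residue}, this prime is represented by a primitive vector $b \in M^{\vee}$, and $v_{D'} \in \Z b$ for all $D'$ over $b$. Since $v_{D_b} = 0$, the convex hull of these $v_{D'}$ is a segment $[-m'b, mb]$ with integers $m, m' \ge 0$, not both zero. Thus
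$$\max_{D' \: \mathrm{over} \: b} \big( -\langle v_{D'}, \lambda \rangle \big) = m \langle b, \lambda \rangle^- + m' \langle -b, \lambda \rangle^-.$$
For each prime arising in this way, take $m$ copies of $b$ and $m'$ copies of $-b$. Let $b_1, ..., b_N$ be the resulting list. The last assertion holds by construction.

The poles of $g\theta^{\lambda}$ are $T$-stable. By normality and (\ref{order}), it belongs to $R$ if and only if $\ord_p(g) \ge -\langle v_D, \lambda \rangle$ for every prime $p$ and every $D$ over $p$. This says exactly that $g \in S \cdot \prod b_i^{\langle b_i, \lambda \rangle^-}$, and (\ref{R}) follows. If the $b_i$ did not span $\ft$, some nonzero $\lambda \in M$ would be orthogonal to all of them, and $\theta^{\lambda}$ would be a nonconstant unit of $R$. $\square$

\begin{Thm}\label{general}
Let $B$ be defined by these $b_1, ..., b_N$. There is a $T$-equivariant algebraic isomorphism $\varphi: (X, \omega) \to (Y_B, \omega_{Y_B})$ such that $\bar{\mu} \circ \varphi = \mu$ and $\varphi(0_X) = 0_{Y_B}$.
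\end{Thm}

{\em Proof}. The ring $\C[\Lambda] = S[z, w]/(z_iw_i - b_i)_{1 \le i \le N}$ is spanned over $S$ by the monomials $\prod z_i^{u_i^+}w_i^{u_i^-}$ with $u \in \Z^N$. The substitution $w_i = b_i/z_i$ sends them to the $S$-linearly independent elements $(\prod b_i^{u_i^-})z^u$, so it embeds $\C[\Lambda]$ in $S[z_1^{\pm 1}, ..., z_N^{\pm 1}]$. The character $u$ is trivial on $G$ exactly when $u \in B(M)$. Hence
$$\C[Y_B] = \bigoplus_{\lambda \in M} S \cdot \Big( \prod_{1 \le i \le N} b_i^{\langle b_i, \lambda \rangle^-} \Big) z^{B\lambda}.$$
By (\ref{R}), the rule $z^{B\lambda} \mapsto \theta^{\lambda}$ defines an isomorphism of $S$-algebras $\C[Y_B] \to R$ which preserves weights. This gives a $T$-equivariant isomorphism $\varphi$ with $\bar{\mu} \circ \varphi = \mu$.

Since $b_i = \sum_j \langle b_i, e_j \rangle a_j$, on the dense open set of $\Lambda$ where all $z_i \ne 0$ we have
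$$\sum_i dw_i \wedge dz_i = \sum_i db_i \wedge \frac{dz_i}{z_i} = \sum_j da_j \wedge \frac{dz^{Be_j}}{z^{Be_j}}.$$
Comparing with (\ref{omega}), we get $\varphi^*\omega_{Y_B} = \omega$.

Both $\varphi(0_X)$ and $0_{Y_B}$ are $T$-fixed points of $\bar{\mu}^{-1}(0)$. There is only one such point, because all functions of nonzero weight vanish at it and the functions of weight zero lie in $S$. $\square$

\begin{Exam}
{\rm Let $X$ be the surface $xy = a^m$ with $\omega = da \wedge dx/x$, where $x, y, a$ have weights $1, -1, 0$ for $T = \C^*$. There are two divisors over the prime $a$, namely $D = \{y = a = 0\}$ and $D' = \{x = a = 0\}$. If we choose $D_a = D$, then $\theta = x$, $v_D = 0$ and $v_{D'} = ma$. Hence $B = {}^t(1, ..., 1)$ with $m$ entries, and the generator of weight $-1$ in (\ref{R}) is $a^m\theta^{-1} = y$. $\square$}
\end{Exam}

\section{}
We keep the notation of \S 2 and now assume that there is a projective symplectic resolution $\pi: \tilde{X} \to X$. Thus $\tilde{X}$ is smooth, $\pi$ is projective and birational, and $\pi^*\omega$ extends to a symplectic form on $\tilde{X}$, again written $\omega$. Our aim is Proposition \ref{unimodular}, which says that $B$ is unimodular. It is well known that the $T$-action lifts to $\tilde{X}$. We include a proof, which also supplies the ample divisor that we need.

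\begin{Lem}\label{lift}
The $T$-action lifts to $\tilde{X}$, and $\tilde{X}$ has an ample divisor $E = \sum c_D D$ whose components are $T$-stable.
\end{Lem}

{\em Proof}. Over $X_{reg}$ the map $\pi$ preserves symplectic forms, so it is \'{e}tale there. Being proper and birational, it is an isomorphism over $X_{reg}$. Put $\Delta := b_1 \cdots b_N$ and $U := \{\Delta \ne 0\} \subset X$. By (\ref{R}) we have $\C[U] = S[\Delta^{-1}][\theta_1^{\pm 1}, ..., \theta_n^{\pm 1}]$. So $U$ is smooth and $\mathrm{Pic}(U) = 0$. We identify $U$ with $\pi^{-1}(U)$. An ample line bundle on $\tilde{X}$ is trivial on $U$, and is therefore given by a divisor $E$ supported on $\tilde{X} - U = \{\Delta = 0\}$.

For $a \in \ft$, the vector field $\zeta_a$ is regular on $\tilde{X}$ by (\ref{moment}), and it kills $\Delta$. Let $s$ be a local equation of a component $D$ of $\{\Delta = 0\}$ at a general point, and write $\Delta = us^m$ with a unit $u$. Then $\zeta_a(s)/s = -\zeta_a(u)/(mu)$ is regular, so $\zeta_a$ does not decrease $\ord_D$. Hence each subspace $\Gamma(\tilde{X}, \mathcal{O}(kE))$ of $\C[U]$ is stable under $\ft$, and so under $T$. It follows that $T$ acts on $\tilde{X} = \mathrm{Proj} \oplus_{k \ge 0} \Gamma(\tilde{X}, \mathcal{O}(kE))$, compatibly with $\pi$. Being connected, $T$ preserves each component of $\{\Delta = 0\}$. $\square$ \vspace{0.2cm}

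The lifted action has the moment map $\mu \circ \pi$. Thus \S 1 applies to $Z = \tilde{X}$ with the same functions $\theta_j$, and (\ref{order}) holds for the divisors of $\tilde{X}$. Among them are the strict transforms of the divisors of $X$.

\begin{Lem}\label{chart}
Suppose that $b_1, ..., b_n$ are linearly independent. Then there is a nonempty $T$-stable affine open set $W \subset \tilde{X}$ such that, whenever $f, f' \in \C[W]$ have weights $\lambda$ and $-\lambda$,
\begin{equation}\label{divisible}
ff' \in S \cdot \prod_{1 \le i \le n} b_i^{\vert \langle b_i, \lambda \rangle \vert}.
\end{equation}
\end{Lem}

{\em Proof}. Fix $i \le n$. For each divisor $D \subset \tilde{X}$ over $b_i$, Lemma \ref{residue} gives $v_D = m_Db_i$ with $m_D \in \Z$. By Proposition \ref{ring} the $m_D$ are not all equal. Therefore the piecewise linear function
$$t \mapsto \min_{D \: \mathrm{over} \: b_i} (m_Dt + c_D)$$
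has a corner at some rational number $t_i$. At $t_i$ the minimum is attained by two divisors $D_i$ and $D'_i$ with $m_{D_i} \ne m_{D'_i}$.

By linear independence, there are $\nu \in M$ and an integer $k > 0$ such that $\langle b_i, \nu \rangle = kt_i$ for all $i \le n$. For each prime $p$, put
$$r_p := \min_{D \: \mathrm{over} \: p} (\langle v_D, \nu \rangle + kc_D),$$
which is zero for all but finitely many $p$. Consider the $T$-stable divisor
$$F := kE + \mathrm{div}\Big(\theta^{\nu} \prod_p p^{-r_p}\Big)$$
on $\tilde{X}$. By (\ref{order}), a divisor $D$ over $p$ has coefficient $\langle v_D, \nu \rangle + kc_D - r_p$ in $F$. So $F$ is effective and ample. As $\tilde{X}$ is projective over an affine variety, $W := \tilde{X} - \mathrm{Supp}(F)$ is affine. By construction $W$ meets at least one divisor over every prime, and it meets all $D_i$ and $D'_i$.

Let $f, f'$ be as in the statement and nonzero. Then $ff'$ lies in $K$ and is regular along a divisor over every prime, so $ff' \in S$. Given $i$, we may assume by symmetry that $(m_{D_i} - m_{D'_i})\langle b_i, \lambda \rangle \ge 0$. Since $f$ and $f'$ are regular along $D_i$ and $D'_i$, (\ref{order}) gives
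\begin{align*}
\ord_{b_i}(ff') = \ord_{D_i}(ff') &\ge \ord_{D_i}(f) - \ord_{D'_i}(f) \\
&= (m_{D_i} - m_{D'_i})\langle b_i, \lambda \rangle \ge \vert \langle b_i, \lambda \rangle \vert.
\end{align*}
The primes $b_1, ..., b_n$ are distinct, so (\ref{divisible}) follows. $\square$

\begin{Prop}\label{unimodular}
Any $n$ linearly independent vectors among $b_1, ..., b_N$ form a basis of $M^{\vee}$.
\end{Prop}

{\em Proof}. Renumber the vectors as $b_1, ..., b_n$ and take $W$ as in Lemma \ref{chart}. The case $\lambda = 0$, $f' = 1$ of (\ref{divisible}) shows that $\C[W]^T = S$. Let $S_+ \subset S$ be the ideal of the origin, and let $\fm \subset \C[W]$ be the sum of $S_+$ and all the weight spaces of nonzero weight. For $\lambda \ne 0$ the right hand side of (\ref{divisible}) lies in $S_+$. Hence $\fm$ is an ideal. It is $T$-stable and $\C[W]/\fm = \C$, so it defines a $T$-fixed point $o \in W$.

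Since $W$ is smooth, $\fm/\fm^2$ is a faithful symplectic representation of $T$ of dimension $2n$. Its weights are therefore $\pm\lambda_1, ..., \pm\lambda_n$, with $\lambda_1, ..., \lambda_n \in M$ linearly independent. Choose $f_j, f'_j \in \fm - \fm^2$ of weights $\lambda_j$ and $-\lambda_j$. Their product vanishes at $o$ to order exactly $2$. On the other hand, each $b_i$ vanishes at $o$ to order at least $2$, because $b_i \in \fm$ and $db_i = \omega(\,\cdot\,, \zeta_{b_i})$ is zero at a fixed point. So (\ref{divisible}) gives
$$\sum_{1 \le i \le n} \vert \langle b_i, \lambda_j \rangle \vert \le 1 \qquad (j = 1, ..., n).$$
The nonsingular integer matrix $(\langle b_i, \lambda_j \rangle)$ is thus a signed permutation matrix. Its determinant $\pm 1$ is the product of the integers $\det(b_1, ..., b_n)$ and $\det(\lambda_1, ..., \lambda_n)$. Hence $\det(b_1, ..., b_n) = \pm 1$. $\square$ \vspace{0.2cm}

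We can now prove the theorem stated in the Introduction.

\begin{Thm}\label{main}
Let an $n$-dimensional algebraic torus $T$ act on a $2n$-dimensional conical symplectic variety $(X, \omega)$. Suppose that the action is effective, Hamiltonian and commutes with the conical $\C^*$-action, and that $X$ has a projective symplectic resolution. Then there are a unimodular matrix $A$ and a $T$-equivariant algebraic isomorphism
$$\varphi: (X, \omega) \to (Y(A,0), \omega_{Y(A,0)})$$
such that $\bar{\mu} \circ \varphi = \mu$ and $\varphi(0_X) = 0_{Y(A,0)}$.
\end{Thm}

{\em Proof}. Take $B$ and $\varphi: X \to Y_B$ from Theorem \ref{general}. By Proposition \ref{unimodular}, $B$ is unimodular. In particular, it has a left inverse over $\Z$. So we have an exact sequence (\ref{exact}), and $Y_B = Y(A,0)$. Let $I \subset \{1, ..., N\}$ have $n$ elements and let $J$ be its complement. The group $\Z^N/(B(M) + \Z^J)$ is the cokernel of the square submatrix of $B$ with rows in $I$, and also of the square submatrix of $A$ with columns in $J$. The two minors thus have the same absolute value, and $A$ is unimodular. $\square$

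\begin{Rem}\label{grading}
{\rm The proof also compares the conical actions. Suppose that $l = 2$ in Theorem \ref{general}, and define $c \in M^{\vee}$ by $\deg \theta^{\lambda} = \langle c, \lambda \rangle$. For the standard action on $Y_B$, the elements of $\ft$ have degree $2$ and $z^{B\lambda}$ has degree $\langle \sum b_i, \lambda \rangle$. Let $\gamma: \C^* \to T$ be the cocharacter $\sum b_i - c$. Then $\varphi$ carries the twisted action $x \mapsto \gamma(\sigma) \cdot (\sigma \cdot x)$, $\sigma \in \C^*$, to the standard one. So $X$ is, as a symplectic $T \times \C^*$-variety, a twist of $Y_B$ by a cocharacter of $T$. This is what [\cite{AP}, Conjecture 5.8] predicts for affine varieties over $\C$. Combined with Theorem \ref{main}, it recovers the theorem of \cite{Na2}. $\square$}
\end{Rem}

\end{document}
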